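# Overlap Correlations and the Volume Law for Free Energy Fluctuations in Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman and Stein have argued that if the states of the Edwards-Anderson spin glass are nontrivial mixtures, then the free energy difference between two pure states of one mixture has variance proportional to the volume. A covariance property needed in that argument fails for every such mixture. I replace the argument by an inequality valid in every dimension and at every positive temperature: the variance is bounded below by a capacity built from the connected correlations of the edge overlap. It follows that the difference always diverges in probability, and that the volume lower bound holds when the overlap susceptibility is finite. I then construct a stationary Gaussian spin glass on $\mathbb Z^d$ with nontrivial mixed states in which the variance is at most polylogarithmic. The volume law is therefore not a general property of nontrivial mixed states.

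---

The proposed descriptions of the short-range spin glass phase differ on what a single thermodynamic state contains. In the droplet-scaling, TNT and chaotic pairs pictures it mixes one spin-reversed pair of pure states. Under replica symmetry breaking (RSB) it mixes infinitely many incongruent pairs; see [1] for references. Fisher and Huse [2] proposed that the free energy difference between incongruent states in a volume $L^d$ is of order $L^{d/2}$. Arguin, Newman, Stein and Wehr [3] proved a corresponding variance bound for states drawn from two metastates with different averages. Newman and Stein [1] introduced restricted metastates to carry that bound over to pure states within one mixed state, and later applied them to other pairs of states [4,5]. A different lower bound, for ground states and in terms of disorder chaos, is in [6].

This note identifies a gap in the step from [3] to [1] and proves a bound that avoids it. The new bound holds for volumes of any shape, is explicit in the overlap of the two states, and controls the distribution as well as the variance. A counterexample then shows that general arguments cannot give the volume law. For the nearest-neighbor Ising model itself, I neither prove nor disprove the volume law in cubes when the overlap susceptibility is infinite.

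Consider the Edwards-Anderson (EA) model on $\mathbb Z^d$ at inverse temperature $0<\beta<\infty$, with independent standard Gaussian couplings. For an edge $e=(x,y)$ write $s_e=\sigma_x\sigma_y$, and let $m^\mu_e=\mu(s_e)$ in a state $\mu$. For a finite set $\Lambda$ with edge set $E(\Lambda)$, put
$$H_\Lambda=-\sum_{e\in E(\Lambda)}J_es_e .$$
Let $\Lambda_L=[-L,L]^d$, and let $E_x$ be the set of the $d$ edges leaving $x$ in the positive directions.

Let $\kappa_J$ be a periodic boundary condition metastate [7]. That is, take a subsequential limit of the joint law of $J$ and the Gibbs measure on tori, and condition on $J$. The metastate is supported on Gibbs states and is translation covariant. It is also coupling covariant: changing finitely many couplings transports it by the map $\mathcal L$ that reweights each state by the Boltzmann factor of the change.

Under the probability $\mathbb P$, draw $J$, then $\Gamma$ from $\kappa_J$, then independent configurations $\sigma^1,\sigma^2,\sigma^3$ from $\Gamma$. This law is translation invariant. I use the following standard facts ([8], Ch. 7).

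- For $\Gamma$-almost every $\sigma$, the Gibbs measures in $\Lambda_L$ with boundary condition $\sigma$ converge to a pure state $\alpha(J,\sigma)$. This is the conditional law of $\Gamma$ given the tail $\sigma$-field, and its distribution is the pure state decomposition of $\Gamma$.
- In a pure state $\alpha$, $\operatorname{Cov}_\alpha(f,s_e)\to0$ as $e\to\infty$, for every local $f$.

Put $\alpha=\alpha(J,\sigma^1)$ and $\alpha'=\alpha(J,\sigma^2)$. These are two pure states drawn from the same $\Gamma$ according to their weights. Their free energy difference, as defined in [1,3], is
$$F_\Lambda=\log\frac{\alpha(e^{\beta H_\Lambda})}{\alpha'(e^{\beta H_\Lambda})},\qquad F_L=F_{\Lambda_L}.\tag{1}$$

The edge overlap $q_{\alpha\alpha'}$ is the spatial average of $m^\alpha_em^{\alpha'}_e$. The spatial average of $(m^\alpha_e-m^{\alpha'}_e)^2$ is
$$\Delta=q_{\alpha\alpha}+q_{\alpha'\alpha'}-2q_{\alpha\alpha'} .$$
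These averages exist almost surely by the ergodic theorem; elsewhere take upper limits. The two states are incongruent exactly when $\Delta>0$.

A finite change of couplings at fixed $\sigma$ replaces $\alpha(J,\sigma)$ by $\mathcal L\alpha(J,\sigma)$. By clustering, the resulting change in $m_e^\alpha$ tends to zero as $e\to\infty$. Overlaps are therefore unchanged, as in Lemma 4.1 of [4]. The weights of the pure states do change, with the following consequence.

**Proposition.** *If the conditional law of $\alpha$ given $J$ is coupling covariant, then $\Delta=0$ almost surely.*

*Proof.* For a state $\mu$ with a coupling covariant law, Gaussian integration by parts gives
$$\mathbb E[J_em^\mu_e]=\beta\big(1-\mathbb E(m_e^\mu)^2\big).$$
The left side is the same for $\mu=\alpha$ and $\mu=\Gamma$, because $\Gamma$ is the average of $\alpha$. Hence $\mathbb E(m^\alpha_e-m^{\alpha'}_e)^2=2\mathbb E(m_e^\alpha)^2-2\mathbb E(m_e^\Gamma)^2=0$. ∎

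Theorem 4.2 of [3], which [1] invokes, uses coupling covariance of the joint law of the two states being compared. What [1] checks is covariance when the reference pure state $\omega$ is transported along with the couplings. However, the measure in its theorem also integrates over $\omega$. When $\omega$ is drawn from a mixed state according to the weights, it has the law of $\alpha$, which is not covariant if the mixture is nontrivial. In the one-step example of [1], one of the two compared states is the spin-reversed pair of $\omega$ itself. The hypothesis of [3] thus fails there, and I do not use the variance bounds of [1,4,5].

*The capacity bound.* The change of weights can be computed exactly and expressed through overlaps. Define the local overlap
$$u_x=\frac1d\sum_{e\in E_x}s^1_es^2_e ,$$
and let $q$ be its spatial average. The connected overlap correlation and the overlap susceptibility are
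$$G(x)=\mathbb E[(u_0-q)(u_x-q)],\qquad
\chi=\limsup_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x,y\in\Lambda_L}G(x-y).$$
The random overlap $q$ is subtracted in $G$, so a nontrivial overlap distribution does not by itself make $\chi$ infinite.

For a finitely supported probability vector $p$ on $\mathbb Z^d$, set
$$\mathcal E(p)=\frac2d\sum_xp_x^2+8\beta^2\sum_{x,y}p_xp_yG(x-y),\qquad
\Delta_p=\sum_x\frac{p_x}d\sum_{e\in E_x}(m_e^\alpha-m_e^{\alpha'})^2 .$$
Let $\Lambda^\circ=\{x:E_x\subset E(\Lambda)\}$, assumed nonempty. Define $\operatorname{Cap}(\Lambda)=1/\min_p\mathcal E(p)$, where $p$ ranges over probability vectors on $\Lambda^\circ$.

**Theorem 1.** *Let $\Lambda$ be finite. For every event $A$ of positive probability determined by $q_{\alpha\alpha}$, $q_{\alpha'\alpha'}$ and $q_{\alpha\alpha'}$,*
$$\operatorname{Var}(F_\Lambda\mid A)\ \ge\ \beta^2\,\mathbb P(A)\,\mathbb E[\Delta\mid A]^2\operatorname{Cap}(\Lambda).\tag{2}$$
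*For every probability vector $p$ on $\Lambda^\circ$ and every interval $I$,*
$$\mathbb E\big[\Delta_p\mathbf 1_{\{F_\Lambda\in I\}}\big]\ \le\ \frac{|I|}{2\beta}\,\mathcal E(p)^{1/2}.\tag{3}$$

The proof is of Cramér-Rao type. The couplings in $\Lambda$ are shifted in favor of one replica and against the other. An opposite shift, spread over a much larger window, cancels the leading change in the weights. Perturbations of metastates in large windows were used earlier to prove stochastic stability [9].

*Proof.* Let $D_e$ be the derivative with respect to $J_e$, with the spins fixed and $\Gamma$ transported by $\mathcal L$. Put
$$v_e=s^1_e-s^2_e,\qquad \xi_e=v_e\,(J_e+2\beta m^\Gamma_e).$$

Let $\Gamma^e$ be $\Gamma$ with $J_e$ reset to zero. By coupling covariance, $J_e$ is independent of $\Gamma^e$ and the other couplings. Conditionally on these, the density of $(J_e,\sigma^1,\sigma^2)$ with respect to $dJ_e\otimes\Gamma^e\otimes\Gamma^e$ is
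$$\frac{1}{\sqrt{2\pi}}\,\frac{\exp\big(-J_e^2/2+\beta J_e(s^1_e+s^2_e)\big)}{\Gamma^e(e^{\beta J_es_e})^2}.$$
Its logarithmic derivative in $J_e$ is $-J_e+\beta(s_e^1+s_e^2)-2\beta m_e^\Gamma$. Since $v_e(s^1_e+s^2_e)=0$, integration by parts gives
$$\mathbb E[v_eD_e\Psi]=\mathbb E[\xi_e\Psi].\tag{4}$$
This holds for any $\Psi(J,\Gamma,\sigma^1,\sigma^2)$ that is continuously differentiable in this sense, with $\Psi$ and $D_e\Psi$ bounded by a polynomial in finitely many couplings.

First take $\Psi=\xi_f$, for which $D_e\xi_f=v_f\big(\delta_{ef}+2\beta^2\operatorname{Cov}_\Gamma(s_e,s_f)\big)$. Note that $\mathbb Ev_e^2=2-2\mathbb E(m_e^\Gamma)^2\le2$, and bound the thermal variance by a second moment using $\sigma^3$. For finitely supported real $\phi_e$ this gives
$$\begin{aligned}
\mathbb E\Big(\sum_e\phi_e\xi_e\Big)^2
&\le2\sum_e\phi_e^2+2\beta^2\,\mathbb E\Big(\sum_e\phi_e(s_e^1-s_e^2)s^3_e\Big)^2\\
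&\le2\sum_e\phi_e^2+8\beta^2\,\mathbb E\Big(\sum_e\phi_es^1_es^2_e\Big)^2 .
\end{aligned}$$

Let $p^R$ be uniform on $\Lambda_R$, and choose $\phi_e=(p_x-p^R_x)/d$ for $e\in E_x$. As $R\to\infty$, the sum $\sum_e\phi_es_e^1s_e^2$ converges in $L^2$ to $\sum_xp_xu_x-q$. Therefore
$$\limsup_{R\to\infty}\ \mathbb E\Big(\sum_e\phi_e\xi_e\Big)^2\le\mathcal E(p).\tag{5}$$

Next take $\Psi=\mathbf 1_A\psi(F_\Lambda)$, where $\psi$ has a bounded continuous derivative. Invariance of the overlaps gives $D_e\mathbf 1_A=0$. Let $\alpha_0$ be $\alpha$ with the couplings in $E(\Lambda)$ deleted. Then
$$D_e\log\alpha(e^{\beta H_\Lambda})=
\begin{cases}-\beta m^\alpha_e,& e\in E(\Lambda),\\[2pt]
\beta(m_e^{\alpha_0}-m_e^\alpha),& e\notin E(\Lambda).\end{cases}$$
The second expression is bounded by $2\beta$ and tends to zero as $e\to\infty$, by clustering. By dominated convergence, the $p^R$ part of $\sum_e\phi_e\mathbb E[v_eD_e\Psi]$ therefore vanishes as $R\to\infty$.

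Given $(J,\Gamma,\alpha,\alpha')$, the mean of $v_e$ is $m^\alpha_e-m^{\alpha'}_e$. So the $p$ part equals $-\beta\,\mathbb E[\mathbf 1_A\psi'(F_\Lambda)\Delta_p]$. By (4), (5) and the Cauchy-Schwarz inequality,
$$\beta\,\big|\mathbb E[\mathbf 1_A\psi'(F_\Lambda)\Delta_p]\big|\le\big\|\mathbf 1_A\psi(F_\Lambda)\big\|_2\,\mathcal E(p)^{1/2}.\tag{6}$$

Since $A$ is translation invariant, $\mathbb E[\mathbf 1_A\Delta_p]=\mathbb E[\mathbf 1_A\Delta]$. Taking $\psi(t)=t-\mathbb E[F_\Lambda\mid A]$ and optimizing over $p$ gives (2). For (3), let $A$ be the whole space, choose $\psi'\ge\mathbf 1_I$ with $|\psi|\le|I|/2+\varepsilon$, and let $\varepsilon\to0$. ∎

**Corollary.** *Suppose $\mathbb P(\Delta>0)>0$.*

*(a) $\operatorname{Var}F_L\to\infty$. Moreover, for every $t$,*
$$\sup_c\ \mathbb P\big(\Delta>0,\ |F_L-c|\le t\big)\to0 .$$

*(b) For any positive function $h(n)\to\infty$, there is a van Hove sequence of finite unions of cubes $\Lambda$ along which $\operatorname{Var}F_\Lambda\ge|\Lambda|/h(|\Lambda|)$.*

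*(c) If $G(x)=O(|x|^{-a})$ with $0<a<d$, then $\operatorname{Var}F_L\ge cL^a$ for some $c>0$. If $\chi<\infty$, then*
$$\liminf_{L\to\infty}\frac{\operatorname{Var}F_L}{|\Lambda_L|}\ge\frac{\beta^2(\mathbb E\Delta)^2}{2/d+8\beta^2\chi}.$$

*(d) If $\chi<\infty$, $d\ge3$ and $\varepsilon>0$, then almost surely on $\{\Delta>0\}$ one has $|F_L|\ge L^{d/2-1-\varepsilon}$ for all large $L$.*

*Proof.* Take $p=p^{L-1}$. The ergodic theorem gives $\mathcal E(p)\to0$, and $\Delta_p\to\Delta$ almost surely. Part (c) and the first claim of (a) follow from (2). For $\eta>0$, (3) gives
$$\mathbb P\big(\Delta_p\ge\eta,\ |F_L-c|\le t\big)\le\frac{t\,\mathcal E(p)^{1/2}}{\beta\eta}.$$
Letting $L\to\infty$ and then $\eta\to0$ completes (a). Under the hypotheses of (d), take $c=0$ and $t=L^{d/2-1-\varepsilon}$. The right side is then summable in $L$, so Borel-Cantelli applies for each rational $\eta$.

For (b), fix $\ell\ge1$ and center $n$ copies of $\Lambda_\ell$ at independent uniform points of $\Lambda_R$. Let $p$ be uniform on the centers, and put $K=2/d+8\beta^2G(0)$. The mean of $\mathcal E(p)$ is $K/n+(1-1/n)\mathcal E(p^R)$, which tends to $K/n$ as $R\to\infty$. Hence some placement of disjoint cubes has $\mathcal E(p)\le2K/n$; translate it so that one center is the origin. By (2), its union $\Lambda$ satisfies $\operatorname{Var}F_\Lambda\ge c|\Lambda|/|\Lambda_\ell|$, with $c>0$ independent of $n$ and $\ell$. Choose $n$ so that $h(n|\Lambda_\ell|)\ge|\Lambda_\ell|/c$, and let $\ell\to\infty$. ∎

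*An upper bound.* The volume upper bound quoted in [1] also relies on the couplings being independent of the transported states. I can prove such a bound for a related difference, in which the two states supply boundary conditions. Let $Z_L(\sigma)$ be the partition function of $\Lambda_L$ with boundary condition $\sigma$, and put
$$\widetilde F_L=\log Z_L(\sigma^1)-\log Z_L(\sigma^2).$$

I use the Brascamp-Lieb inequality [10]: if a density on $\mathbb R^n$ is proportional to $e^{-|x|^2/2-V(x)}$ with $V$ convex, then $\operatorname{Var}f\le\mathbb E|\nabla f|^2$. The device of applying it conditionally on sampled spins, and removing the conditioning by symmetry, appears in [11,12].

**Theorem 2.**
$$\beta^2(\mathbb E\Delta)^2\operatorname{Cap}(\Lambda_L)\ \le\ \operatorname{Var}\widetilde F_L\ \le\ \beta^2d\,|\Lambda_L|\,\big(\mathbb E\Delta+o(1)\big).$$

*Proof.* Let $m_e^{L,i}$ be the conditional mean of $s_e^i$ given $J$ and the spins of $\sigma^i$ outside $\Lambda_L$. Then $D_e\widetilde F_L=\beta(m_e^{L,1}-m_e^{L,2})$ for edges touching $\Lambda_L$, and it vanishes for other edges. The states $\alpha,\alpha'$ are determined by $J$ and the outside spins. Jensen's inequality therefore gives, for $e\in E(\Lambda_L)$,
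$$\mathbb E[v_eD_e\widetilde F_L]=\beta\,\mathbb E(m_e^{L,1}-m_e^{L,2})^2\ge\beta\,\mathbb E(m_e^\alpha-m_e^{\alpha'})^2 .$$
Since $\mathbb E\widetilde F_L=0$, the lower bound follows from (4) and (5).

For the upper bound, work on a large torus with partition function $Z(J)$. Given $\sigma^1,\sigma^2$, the density of $J$ is proportional to
$$\exp\big(-|J|^2/2+\beta J\cdot(s^1+s^2)-2\log Z(J)\big),$$
and $\log Z$ is convex. The gauge transformation $J_e\mapsto s_e^1s_e^2J_e$ preserves this density and reverses the sign of $\widetilde F_L$. The conditional mean of $\widetilde F_L$ is thus zero, and Brascamp-Lieb gives
$$\mathbb E\widetilde F_L^2\le\beta^2\sum_{e\text{ touching }\Lambda_L}\mathbb E(m_e^{L,1}-m_e^{L,2})^2 .$$
Both sides are expectations of uniformly integrable, continuous, local functions. The inequality therefore passes to the metastate limit.

By reverse martingale convergence and translation invariance, $\mathbb E(m_e^{L,1}-m_e^\alpha)^2\to0$ uniformly as the distance from $e$ to $\Lambda_L^c$ grows. Summing over $e$ finishes the proof. ∎

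*Construction of a counterexample.* The model consists of random energy models coupled along a tree in $\mathbb Z^d$, for any $d\ge1$. Chains of such models were studied in [13]. The mechanism is synchronization of overlaps, developed in [14,15] and used, as overlap locking, to prove RSB for long-range spin glasses in [16]. Here the aim is to lock the overlaps at all scales using very weak bonds.

Let $\theta$ be a uniform random $d$-tuple of 2-adic integers, regarded as part of the disorder. Call $x\in\mathbb Z^d$ a *node of level $k\ge0$* if each coordinate of $x+\theta$ is divisible by $2^k$ but not by $2^{k+1}$. If $k\ge1$, its children are the $2^d$ points $x+2^{k-1}(\pm1,\dots,\pm1)$. Every node $x$ has one parent $x'$.

The subtree $T_x$ rooted at $x$ consists of all nodes in the *level-$k$ cube* $\{y:\|y-x\|_\infty<2^k\}$. These cubes cover $\mathbb Z^d$ except for the hyperplanes $y_i+\theta_i\equiv0\pmod{2^{k+1}}$. Consequently
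$$\mathbb P(\Lambda_L\text{ lies in no level-}k\text{ cube})\le d(2L+1)2^{-k-1}.\tag{7}$$
In particular, any two ancestral lines merge almost surely.

Fix a large integer $k_0$. A node of level $k$ carries a spin with $N_k=2^{(k+k_0)^{50}}$ values, and other sites carry no spin. Put
$$M_k=\log N_k,\qquad t_k=2\sqrt{2M_k},\qquad\lambda_k=M_k^{1/4}.$$
At $\beta=1$ take
$$-H=\sum_x\big[t_{k(x)}\,g_x(\sigma_x)+\lambda_{k(x)}\,g'_x(\sigma_x,\sigma_{x'})\big],\tag{8}$$
where $k(x)$ is the level of $x$ and all entries of the arrays $g_x,g'_x$ are independent standard Gaussians.

The model is stationary. Level-$k$ terms have density $2^{-d(k+1)}$, range $2^k$, and expected sup norm polynomial in $k$. So the interaction is absolutely summable per site in expectation. For $d\ge2$ this remains true after weighting by the range, the usual condition for boundary terms to be of surface order.

Define $F_L(\mu,\mu')$ as in (1), with $H_\Lambda$ the sum of the terms whose nodes lie in $\Lambda$. The overlap $q_{\alpha\alpha'}$ is now the spatial average of $\sum_a\alpha(\sigma_x=a)\,\alpha'(\sigma_x=a)$ over level-0 nodes.

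**Theorem 3.** *For large $k_0$, the model (8) has a translation covariant and coupling covariant metastate with the following property. With probability at least $1/10$, three pure states drawn from the same Gibbs state satisfy*
$$q_{\alpha_1\alpha_2}>3/4,\qquad q_{\alpha_1\alpha_3}<1/4 .\tag{9}$$
*Nevertheless, for $L\ge2$,*
$$\mathbb E\sup_{\mu,\mu'}F_L(\mu,\mu')^2\le C(\log L)^{75},\tag{10}$$
*where the supremum is over all Gibbs states.*

On the event (9), the marginals of $\alpha_2$ and $\alpha_3$ differ by a fixed amount at a positive density of nodes. The Gibbs state is then a nontrivial mixture of incongruent states with more than one overlap value, which is the situation considered in [1].

*Proof.* In Steps 1–3, fix $\theta$ and a finite subtree $T_z$ with free boundary conditions. Expectations include the Gaussians and independent replicas. Constants in these steps depend only on $d$.

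*Step 1: replica identities.* Consider one term of (8), written $\lambda g(\sigma)$. Let $R_{ij}$ indicate that replicas $i$ and $j$ agree at all nodes of this term, and let $r=\mathbb ER_{12}$.

Given $\sigma^1$, the disorder has a density of Brascamp-Lieb form, and $g(\sigma^1)$ is one of its coordinates. Its conditional variance is therefore at most 1. Relabeling the spin values at each node preserves the joint law and acts transitively on configurations. So its conditional mean does not depend on $\sigma^1$, and $\operatorname{Var}g(\sigma^1)\le1$.

For a function $0\le f\le1$ of $n$ replicas, Gaussian integration by parts gives
$$\mathbb E[fg(\sigma^1)]=\lambda\,\mathbb E\Big[f\Big(\sum_{l=1}^nR_{1l}-nR_{1,n+1}\Big)\Big],\qquad\mathbb Eg(\sigma^1)=\lambda(1-r).$$
The variance bound turns this into a quantitative Ghirlanda-Guerra identity [17]:
$$\Big|\mathbb E\Big[f\Big(nR_{1,n+1}-r-\sum_{l=2}^nR_{1l}\Big)\Big]\Big|\le\frac1\lambda .\tag{11}$$

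*Step 2: the agreement probability at a node.* Let $x$ have level $k$, and write $M=M_k$ and $\rho=\sqrt{2M}$. Let $P(t)$ be the expected log partition function when the coefficient of $g_x$ is $t$. If $a_x$ is the probability that two replicas agree at $x$, then $P'(2\rho)=2\rho(1-a_x)$.

By Jensen's inequality, removing the at most $2^d+1$ bonds at $x$ lowers $P(t)$ by an amount between $0$ and $(2^d+1)\lambda_k^2/2\le C\rho$. After their removal, $P(t)$ is a constant plus
$$P_0(t)=\mathbb E\log\sum_ae^{tg_x(a)} .$$
The standard estimate $\rho-C\le\mathbb E\max_ag_x(a)\le\rho$ gives $P_0(2\rho)\ge2\rho(\rho-C)$. Jensen's inequality gives $P_0(\rho)\le M+\rho^2/2=\rho^2$. By convexity,
$$\rho-C\le\frac{P(2\rho)-P(\rho)}\rho\le P'(2\rho)\le\mathbb E\max_ag_x(a)\le\rho .$$
Hence
$$\tfrac12\le a_x\le\tfrac12+CM_k^{-1/2}.\tag{12}$$

*Step 3: locking across a bond.* Let $R^x_{ij}$ indicate agreement at $x$. For the bond $(x,x')$, set
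$$W=R^xR^{x'},\qquad U=R^x-W,\qquad V=R^{x'}-W,$$
with means $c$, $y$ and $y'$ respectively. For large $k_0$, (12) gives $c\le2/3$. Put $\delta=1/\lambda_k$. Then (11) holds for $W$ with error $\delta$. By subtraction it holds for $V$ with error $2\delta$.

For $j\ge0$ define
$$\pi_j=\mathbb E\Big[U_{12}V_{13}\prod_{l=4}^{j+3}(1-W_{1l})\Big].$$
Since $U_{12}V_{12}=0$, the identity for $V$ gives $\pi_0\ge yy'/2-\delta$. On the event defining $\pi_{j-1}$, all of $W_{12},\dots,W_{1,j+2}$ vanish. The identity for $W$ therefore gives
$$\pi_j\ge\Big(1-\frac c{j+2}\Big)\pi_{j-1}-\delta .$$
Using $1-c/n\ge(1-1/n)^{2/3}$ and iterating, we obtain
$$\pi_j\ge\tfrac12\,yy'\,(j+1)^{-2/3}-(j+1)\delta .$$

On the other hand, let $w_{ab}$ be the Gibbs probability that $(\sigma_x,\sigma_{x'})=(a,b)$, with marginals $w_{a\cdot}$ and $w_{\cdot b}$. Summing a geometric series,
$$\sum_{j\ge0}\pi_j=\mathbb E\sum_{a,b}(w_{a\cdot}-w_{ab})(w_{\cdot b}-w_{ab})\le1 .$$
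Thus $\frac12yy'n^{1/3}-n^2\delta\le1$ for every integer $n\ge1$. Taking $n=\lfloor\delta^{-1/2}\rfloor$ gives $yy'\le CM_k^{-1/24}$. Also $|y-y'|=|a_x-a_{x'}|\le CM_k^{-1/2}$. Consequently
$$\mathbb P\big(R^x_{12}\ne R^{x'}_{12}\big)=y+y'\le CM_k^{-1/48}.\tag{13}$$
The sum of the right side over all $k$ is some $\varepsilon\le Ck_0^{-1/24}$. Choose $k_0$ so that $\varepsilon\le1/320$.

*Step 4: the metastate.* Let $\Gamma_n$ be the free Gibbs measure on the subtree in the level-$n$ cube containing the origin, with uniform independent spins elsewhere. By (7), this cube exists with probability tending to one. Take a subsequential limit of the joint law of the disorder and $\Gamma_n$, and condition on the disorder.

As in [7], the result is supported on Gibbs states and is coupling covariant. It is translation covariant because, by (7), any two fixed sites select the same cube with probability tending to one. The estimates (11)–(13) are local and hold in the limit, conditionally on $\theta$.

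By (13) and Borel-Cantelli, $R^x_{12}$ converges almost surely along each ancestral line. The lines merge, so they have a common limit $R^\infty_{12}$. Let $q_{12}$ be the spatial average of $R_{12}^x$ over level-0 nodes. Then (13) gives
$$\mathbb E|q_{12}-R_{12}^\infty|\le\varepsilon .$$

Apply (11) with $n=2$ and $f=R^x_{12}$, use (12), and let the level of $x$ tend to infinity. This gives
$$\mathbb P(R^\infty_{12}=1,\ R^\infty_{13}=0)=\tfrac12-\tfrac38=\tfrac18 .$$
By Markov's inequality, $q_{12}>3/4$ and $q_{13}<1/4$ hold together with probability at least $1/8-8\varepsilon\ge1/10$. A product of two pure states has trivial tail [8], so $q_{ij}=q_{\alpha_i\alpha_j}$ almost surely. This proves (9).

*Step 5: free energy differences.* Let $k$ be the least level at which a cube contains $\Lambda_L$, and let $x$ be its center. Only the bond $(x,x')$ leaves $T_x$. By the DLR equations, the restriction of any Gibbs state to $T_x$ has a density with respect to the free measure lying between $e^{-2\lambda_k\max|g'_x|}$ and $e^{2\lambda_k\max|g'_x|}$. Since $H_{\Lambda_L}$ depends only on spins in $T_x$,
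$$|F_L(\mu,\mu')|\le4\lambda_k\max|g'_x|$$
for all Gibbs states $\mu,\mu'$. Given $\theta$, the second moment of the right side is at most
$$C\lambda_k^2\log(N_kN_{k+1})\le C'(k+k_0)^{75}.$$
By (7), $k-\log_2L$ has an exponential upper tail, which proves (10). ∎

Together these statements give the following.

**Main Result.** *Suppose the mixed states of a periodic metastate of the Gaussian EA model contain incongruent pure states. Then, in any dimension and at any positive temperature, the free energy difference between two such states diverges in probability. Its variance is bounded below by the capacity in (2), and so is at least of volume order when the overlap susceptibility is finite. In that case the variance of the boundary condition difference $\widetilde F_L$ is exactly of volume order. For general stationary Gaussian spin glasses, nontrivial mixed states imply no power-law lower bound at all.*

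The counterexample has many-valued spins, inhomogeneous variances and unbounded range, so it does not disprove the statement of [1] for the Ising EA model. It shows that Gaussian disorder, stationarity and metastate covariance are not enough to prove that statement. The exponent 75 is not optimized.

The results also bear on a possibility raised at the end of [1]: that RSB might survive because free energy differences return to order one along a subsequence of volumes. Part (d) of the Corollary excludes such returns along the cubes $\Lambda_L$ when $d\ge3$ and $\chi<\infty$. This does not exclude RSB. If $\alpha,\alpha'$ have positive weights $w,w'$ in $\Gamma$, and weights $w_0,w_0'$ after the couplings in $\Lambda$ are deleted, then
$$F_\Lambda=\log(w_0/w_0')-\log(w/w').$$
A large $F_\Lambda$ therefore means only that deleting those couplings makes the two weights very unequal. It is compatible with comparable weights in the original state.

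For the EA model, Theorem 1 leaves two possibilities for a phase with nontrivial mixed states. Either the volume lower bound holds, or the connected edge overlap correlations are not summable. Deciding between them, and finding the true growth of $F_L$ in the second case, remain open.
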